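# The Complete Integrability Condition for Quasi One Dimensional Vector Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quasi one dimensional Bose-Einstein condensates (BECs) are integrable, in the sense of having a local conservation law of order three or more. We allow any number of components with any masses. The traps, Rabi and spin-orbit couplings, gain, loss and contact interactions are arbitrary smooth functions of space and time. When the two body interaction links all the components, we prove that one such law forces the Gross-Pitaevskii (GP) equation to be a gauge and lens transform of an autonomous system of Fordy-Kulish type. The known relation between trap and scattering length is therefore necessary as well as sufficient, and one higher conservation law implies infinitely many.

For two components, only the Manakov interaction survives. Unequal masses, unequal one dimensional couplings, three body forces and spatially varying Rabi coupling each destroy integrability. Three distinct scattering lengths can nevertheless give an integrable condensate if the transverse trap depends on the internal state. This is possible exactly when they share a sign and $a_{12}^2>a_{11}a_{22}$.

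## I. Introduction

A dilute gas of bosons cooled close to absolute zero behaves as a single matter wave. In a cigar shaped trap this wave supports solitons, and the trap, the scattering lengths and the couplings between internal states can all be varied while it evolves. Which of these manipulations leave the dynamics integrable?

Radha and Vinayagam [1] reviewed a family of examples. Their two component condensate has equal masses and equal interaction strengths, and it has a Lax pair when the harmonic trap and the scattering length obey one differential relation (see also [2,3]). They left two problems open: integrability with three distinct scattering lengths, and with nonlinear coupling between the components.

Necessary conditions are known in restricted settings.

- For constant coefficients, Zakharov and Schulman [4] treated two density coupled equations.
- Svinolupov [5] showed that integrable cubic systems with constant coefficients and equal masses correspond to Jordan pairs. These include the systems of Manakov [6] and of Fordy and Kulish [7].
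- Most recently, Masaki [8] classified the two component cubic systems with equal masses and constant real coefficients that have a third order conserved quantity of a prescribed polynomial form. His class includes non-Hamiltonian nonlinearities, which we do not consider.
- For variable coefficients, the Painlevé test has been applied to one component [9] and to two [10]. The necessary conditions found in [10] leave open a discrete family of unequal masses and couplings, and an arbitrary function in the traps.

Here we obtain a necessary and sufficient condition for any number of components and for coefficients depending on both $x$ and $t$. Nothing is assumed about the form of the conservation law, and its order may be any $n\ge3$. Sufficiency rests on known constructions, and necessity is the new result. The proof adapts the resonance argument of [4] and the linearization method of Mikhailov, Shabat and Yamilov [11].

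## II. Gross-Pitaevskii equation

Let $\psi(x,t)\in\mathbb C^N$, with $x\in\mathbb R$ and $t$ in an open interval $J$. Put $p=-i\partial_x$ and $\langle u,v\rangle=u^\dagger v$. We consider

$$
i\psi_t=(p-A)K(p-A)\psi+(V+iG)\psi+\frac{\partial U}{\partial\bar\psi}. \tag{1}
$$

Here $K=\mathrm{diag}(1/2m_j)$ with constant masses $m_j>0$. The smooth Hermitian matrices $A$, $V$ and $G$ depend on $(x,t)$. They describe the spin-orbit coupling, the traps and Rabi couplings, and the gain or loss. The interaction energy $U(x,t,\psi)$ is real, smooth, invariant under $\psi\to e^{i\theta}\psi$, and $O(|\psi|^4)$. It may contain three body and higher terms. We call a matrix *scalar* if it is a multiple of the identity.

The quartic part $U_4$ of $U$ defines a triple product $T$ and matrices $L$ by

$$
\partial U_4/\partial\bar\psi=T(\psi,\psi,\psi),\qquad L(u,v)z=T(u,v,z). \tag{2}
$$

The form $\langle y,T(u,v,z)\rangle$ is linear and symmetric in $u,z$, and antilinear and symmetric in $y,v$. Also $L(u,v)^\dagger=L(v,u)$.

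If a subspace is invariant under all $L(u,v)$, so is its orthogonal complement, and $U_4$ splits into a sum over the two. Hence $\mathbb C^N$ is an orthogonal sum of minimal invariant subspaces, which we call *blocks*. We call $T$ *irreducible* if $T\neq0$ and there is only one block. We call it *nondegenerate* if no nonzero vector is annihilated by all $L(u,v)$.

A *local conservation law* is an identity $D_t\rho=D_xj$. Here $\rho$ and $j$ are smooth real functions of $x$, $t$, $\psi$ and finitely many $x$-derivatives of $\psi$, and $D_t$ is evaluated with (1). Its *order* is that of the highest derivative in $\gamma=\delta\rho/\delta\bar\psi$. Number, momentum and energy have orders 0, 1 and 2. We call (1) *integrable* if it has a law of order at least 3.

**Theorem 1.** *Let $T$ be irreducible on a dense set of points $(x,t)$. Then (1) is integrable if and only if the following four conditions hold.*

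*(a) All masses are equal, so that rescaling $x$ gives $K=1$.*

*(b) $U=U_4$, and for all $\psi$*

$$
L(T(\psi,\psi,\psi),\psi)=L(\psi,T(\psi,\psi,\psi)). \tag{3}
$$

*(c) After a unitary gauge transformation, $A=0$ and $T=g(t)T_0$ with $T_0$ constant and $g>0$. In this gauge $G=G(t)$ and $V=\Lambda(t)x^2+f_1(t)x+f_0(t)$ are scalar.*

*(d) The function $\ell=g^{-1}\exp(-2\int G\,dt)$ obeys*

$$
\ddot\ell+4\Lambda\ell=0. \tag{4}
$$

*In that case (1) has conservation laws of every order.*

For $G=0$, equation (4) is the condition of [1], up to the normalization of the trap frequency.

## III. Integrability of the GP equation: analytical methods

### A. Gauge and lens transformations

For $K=1$, the following standard substitutions preserve the form of (1), irreducibility, and the order of a conservation law.

1. The substitution $\psi=\Theta\tilde\psi$, with $\Theta$ unitary and $\Theta_x=iA\Theta$, removes $A$. A further $\Theta(t)$ removes any $x$-independent part of $V$.
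2. The substitution $\psi=e^{\int G\,dt}\tilde\psi$ removes a scalar $G(t)$ and multiplies $T$ by $e^{2\int G\,dt}$.
3. The lens transformation $\psi=\ell^{-1/2}e^{i\dot\ell x^2/4\ell}\chi(x/\ell,\tau)$, with $\dot\tau=\ell^{-2}$, replaces $T$ by $\ell T$ and $V$ by $\ell^2(V+\ddot\ell x^2/4\ell)$.
4. Passing to an accelerated frame removes a scalar potential that is affine in $x$.

Under (a)–(d), these reduce (1), after renaming the variables, to

$$
i\psi_t=-\psi_{xx}+T_0(\psi,\psi,\psi). \tag{5}
$$

### B. Jordan interactions

Taking $\langle z,\cdot\,z\rangle$ of (3) gives $\mathrm{Im}\langle L(z,z)\psi,T(\psi,\psi,\psi)\rangle=0$. Thus (3) says that every $e^{i\theta L(z,z)}$ preserves $U_4$. Differentiating and polarizing gives the equivalent Jordan triple identity

$$
[L(a,b),L(u,v)]=L(L(a,b)u,v)-L(u,L(b,a)v). \tag{6}
$$

We use two standard consequences of (6) [12]:

- The expression $T(T(u,a,u),b,u)$ is symmetric in $a$ and $b$.
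- If $T(e,e,e)=\lambda e$ with $e\ne0$ and real $\lambda\neq0$, the eigenvalues of $L(e,e)$ lie in $\{0,\lambda/2,\lambda\}$ (Peirce decomposition).

**Lemma.** *Let $T$ be nondegenerate and satisfy (3).*

*(i) On each block, $\mathrm{tr}\,L(u,v)=\kappa\langle v,u\rangle$ for some $\kappa\neq0$.*

*(ii) If $Y$ is Hermitian and $T(Yu,v,z)=T(u,v,Yz)$ for all $u,v,z$, then $Y$ acts as a scalar on each block.*

*Proof.* (i) We have $\mathrm{tr}\,L(u,v)=\langle v,Pu\rangle$, where $P=\sum_jL(e_j,e_j)$ over any orthonormal basis. Being built from $T$ alone, $P$ commutes with the symmetries $e^{i\theta L(z,z)}$. By Schur's lemma it is a scalar $\kappa$ on each block.

A unit vector $e$ of the block that maximizes $|U_4|$ satisfies $T(e,e,e)=\lambda e$ with $\lambda\ne0$. The Peirce decomposition gives $\kappa=\mathrm{tr}\,L(e,e)\neq0$.

(ii) Let $E$ be an eigenspace of $Y$, with projector $\Pi$. Then $T(u,v,z)=0$ for $u\in E$ and $z\in E^\perp$. Let $P_E=\sum L(e_j,e_j)$ over an orthonormal basis of $E$. It annihilates $E^\perp$, and $P-P_E$ annihilates $E$, so $P_E=P\Pi$.

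Hence $\Pi$ preserves each block and equals $P_E/\kappa$ there. So $e^{i\theta\Pi}$ preserves $U_4$ on that block. Take $y,u,v,z$ in the block, each lying in $E$ or in $E^\perp$, with $\langle y,T(u,v,z)\rangle\neq0$. Then $u$ and $z$ lie in the same one of these two spaces, and the symmetry $e^{i\theta\Pi}$ puts $y$ and $v$ there too. The intersection of $E$ with the block is thus invariant, so it is zero or the whole block. ∎

Applying (ii) to the projector on any invariant subspace shows that the blocks are unique.

### C. Lax pair and sufficiency

The integrability of (5) under (6) is known [5,7]. We recall it in Riccati form. Write $T$ for $T_0$ and put $Qv=\frac12T(\Gamma,v,\Gamma)$. The equations

$$
\Gamma_x=\psi+\zeta\Gamma-Q\psi,\qquad
\Gamma_t=i\left[\psi_x+\zeta\Gamma_x-L(\psi,\psi)\Gamma+Q\psi_x\right]
$$

are compatible. Their cross derivatives agree at degrees 0 and 1 in $\Gamma$ by (5), at degree 2 by (5) and (6), and at degree 3 by the first consequence of (6) above. They imply

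$$
D_t\langle\psi,\Gamma\rangle=iD_x\left[|\psi|^2+\zeta\langle\psi,\Gamma\rangle-\langle\psi_x,\Gamma\rangle\right].
$$

The first equation has a unique formal solution $\Gamma=\sum_{k\ge0}\zeta^{-k-1}\Gamma_k$. Here $\Gamma_k=-\partial_x^k\psi$ plus nonlinear terms with at most $k-2$ derivatives. This series also solves the second equation, because the defect $\Delta$ obeys $\Delta_x=\zeta\Delta-T(\Delta,\psi,\Gamma)$, whose only formal Laurent solution is zero.

So $\mathrm{Re}\,i^k\langle\psi,\Gamma_k\rangle$ is a conserved density of order $k$. This proves sufficiency in Theorem 1.

### D. The linearized conservation law

Now suppose that (1) has a law of order $n\geq3$, and write (1) as $\psi_t=F$. The linearizations of $F$ and $\gamma$ are

$$
F_*\phi=-i(H\phi+B\bar\phi),\qquad \gamma_*\phi=S\phi+R\bar\phi .
$$

Here $S=S^\dagger$ and $R$ are differential operators, and

$$
H=(p-A)K(p-A)+W,\qquad W=V+iG+w,\qquad w=U_{\bar\psi\psi},\qquad B=U_{\bar\psi\bar\psi}.
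$$

The expression $\partial_t\rho+2\mathrm{Re}\langle\gamma,F\rangle$ is a total $x$-derivative. Its second variation in a compactly supported direction $\phi$ therefore integrates to zero. Using the symmetry of the third variation of $\int\rho\,dx$, we get

$$
\mathrm{Re}\int\left[\langle\phi,(D_t\gamma_*)\phi\rangle+2\langle\gamma_*\phi,F_*\phi\rangle+\langle\gamma,F_{**}(\phi,\phi)\rangle\right]dx=0 .
$$

The last term contains no derivatives of $\phi$. Separating the linear and antilinear parts gives

$$
D_tS+i(H^\dagger S-SH)+i(R\bar B-B\bar R)=-Z_1, \tag{7}
$$

$$
D_tR+i(H^\dagger R+R\bar H)-i(SB+B\bar S)=-Z_2, \tag{8}
$$

where $Z_1$ and $Z_2$ are multiplication operators and $\bar p=-p$.

The map $r\mapsto Kr+rK$ is injective. By (8), the order of $R$ is therefore at least two less than that of $S$. Hence $S=\sum_{l\le n}s_lp^l$ with $s_n$ not identically zero, and $R$ has order at most $n-2$.

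The coefficients of $p^{n+2}$ and $p^{n+1}$ in (7) give

$$
[K,s_n]=0,\qquad 2KD_xs_n+i[K,s_{n-1}]-i[AK+KA,s_n]=0. \tag{9}
$$

Compressing the second equation to the eigenspaces of $K$ expresses $D_xs_n$ through $s_n$, $x$ and $t$. If $s_n$ depended on $\psi$, then $D_xs_n$ would contain one more derivative than $s_n$. So $s_n$ is a Hermitian matrix depending on $(x,t)$ only.

Averaging $\rho$ over the global phase of $\psi$ leaves $s_n$ unchanged, so we assume that $\rho$ is phase invariant. Then $S=S_0+S_2+O(\psi^4)$, with $S_0$ independent of $\psi$ and $S_2$ bilinear in $\psi,\bar\psi$. Moreover,

$$
R\bar B-B\bar R=O(\psi^4),\qquad Z_1=2i\left[L(S_0\psi,\psi)-L(\psi,S_0\psi)\right]+O(\psi^4). \tag{10}
$$

Below, a prime denotes $D_x$, a dot denotes $D_t$, and $f\equiv0$ means that $f$ is a total $x$-derivative. Every function of $(x,t)$ is a total derivative. So is each homogeneous Taylor part of a total derivative. A total derivative containing no derivatives of $\psi$ is independent of $\psi$, and one containing only first derivatives is affine in them.

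## IV. Derivation of the integrability condition

### A. Equality of the masses

Let $H_0$ be $H$ at $\psi=0$. The part of (7) quadratic in $\psi$ is

$$
D_tS_2+i(H_0^\dagger S_2-S_2H_0)=2i\left\{[S_0,L(\psi,\psi)]+L(\psi,S_0\psi)-L(S_0\psi,\psi)\right\}, \tag{11}
$$

where $D_t$ uses only the linear part of (1).

Fix $(x,t)$ and take any four vectors $e_1,\dots,e_4$ from a common eigenbasis of $K$ and $s_n$, repetitions allowed. Denote their eigenvalues by $1/2m_j$ and $\sigma_j$. Assign $e_1$ to $\psi$, $e_3$ to $\bar\psi$ and $e_2$ to the operand, with wave numbers $k_1,k_3,k_2$. Take the $e_4$ component, and put $k_4=k_1+k_2-k_3$.

Both sides of (11) become polynomials in $k_1,k_2,k_3$. To leading degree, the left side multiplies the symbol of $S_2$ by $i\Omega$, where

$$
\Omega=\frac{k_3^2}{2m_3}+\frac{k_4^2}{2m_4}-\frac{k_1^2}{2m_1}-\frac{k_2^2}{2m_2}
$$

is a nonzero polynomial. The right side has degree at most $n$, so the symbol of $S_2$ has degree at most $n-2$. Comparing the terms of degree $n$, we find that $\langle e_4,T(e_1,e_3,e_2)\rangle\ne0$ implies

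$$
\sigma_1k_1^n+\sigma_2k_2^n=\sigma_3k_3^n+\sigma_4k_4^n\quad\text{for all complex }k_j\text{ with }\Omega=0. \tag{12}
$$

Every pair $(k_1,k_2)$ can be completed to a solution of $\Omega=0$, and so can every pair $(k_3,k_4)$. The two pairs $(k_1,k_2)=(m_1c\pm q,\;m_2c\mp q)$ have the same total momentum and energy. The left side of (12) is therefore even in $q$. Its coefficients of $q$ and $q^3$ give

$$
\sigma_1m_1^{n-1}=\sigma_2m_2^{n-1},\qquad \sigma_1m_1^{n-3}=\sigma_2m_2^{n-3}.
$$

So either $\sigma_1=\sigma_2=0$, or $m_1=m_2$ and $\sigma_1=\sigma_2$. The same holds for the indices 3 and 4. By (12), if one pair of $\sigma$'s vanishes, so does the other.

Suppose that neither pair vanishes, and write

$$
k_1^n+k_2^n=\sum_jc_j(k_1+k_2)^{n-2j}(k_1^2+k_2^2)^j .
$$

Then (12) gives $\sigma_1m_1^j=\sigma_3m_3^j$ whenever $c_j\ne0$. At least two of the $c_j$ are nonzero. Indeed, $k_1^n+k_2^n$ has no repeated factor, so a single term would force $n=3$ and $j=1$, whereas $k_1^2+k_2^2$ does not divide $k_1^3+k_2^3$. Hence $m_1=m_3$ and $\sigma_1=\sigma_3$.

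We have shown, without using irreducibility, that *every joint eigenspace of $K$ and $s_n$ on which $s_n\neq0$ is invariant under all $L(u,v)$.*

Under the hypothesis of Theorem 1, there is a point where $s_n\ne0$ and $T$ is irreducible. So $K$ is scalar, which is (a). Likewise $s_n$ is scalar on a dense set, and hence everywhere. We set $K=1$ and remove $A$. By (9), $s_n=s(t)$ is then a real function of time. Let $J_0$ be a maximal interval on which $s\neq0$.

### B. Gain, loss and three body interactions

The coefficient of $p^l$ in (7) now reads

$$
\dot s_l+2s_{l-1}'-is_l''+i(W^\dagger s_l-s_lW)-i\sum_{k\ge1}\binom{l+k}{k}(-i)^ks_{l+k}W^{(k)}+i(R\bar B-B\bar R)_l=-\delta_{l0}Z_1. \tag{13}
$$

**Case $l=n$.** With $b=s_{n-1}$ we obtain

$$
2b'=-\dot s-2Gs, \tag{14}
$$

so $b$ depends on $(x,t)$ only.

**Case $l=n-1$.** We obtain

$$
2s_{n-2}'=nsW'-\dot b+ib''-i[V+w,b]-Gb-bG. \tag{15}
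$$

Thus $[w,b]\equiv0$, and so $[w,b]=0$. Since $w=2L(\psi,\psi)+O(\psi^4)$, polarization and Schur's lemma make $b$ scalar. By (14), $G$ is scalar on $J_0$. Integrating (15) gives

$$
s_{n-2}=\tfrac n2s\,(w+Y),\qquad Y=Y(x,t),\qquad Y'-V'\ \text{scalar}. \tag{16}
$$

**Case $l=n-2$.** Since $n\geq3$, the term $Z_1$ does not enter. By (8), the coefficient of $p^{n-2}$ in $R$ is $r=\frac12s(1+(-1)^n)B$. Hence $(R\bar B-B\bar R)_{n-2}=r\bar B-(-1)^nB\bar r=0$.

Insert (16) into (13), and use $-bW'\equiv b'w$ together with (14). Dividing by $ns/2$ gives

$$
\dot w+i[V,w]+i[w,Y]+\frac1n\left(\frac{\dot s}{s}+2G\right)w\equiv0. \tag{17}
$$

Integrate by parts the terms of $\dot w$ that contain $\psi_{xx}$ and $\bar\psi_{xx}$. Then (17) contains only first derivatives, and its part quadratic in them is

$$
-iw_{\psi\psi}(\psi_x,\psi_x)+iw_{\bar\psi\bar\psi}(\bar\psi_x,\bar\psi_x).
$$

This part must vanish. So $w$ is affine in $\psi$ and in $\bar\psi$ separately, which forces $w=2L(\psi,\psi)$. On each complex line through the origin, $U-U_4$ is then harmonic and rotation invariant, and hence zero.

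The quartic part of (17) is now exactly (3). This proves (b) on $J_0$.

### C. Space and time dependence of the couplings

In the quadratic part of (17), we have

$$
iL(\psi_{xx},\psi)-iL(\psi,\psi_{xx})\equiv-2iL_x(\psi_x,\psi)-iL_{xx}(\psi,\psi).
$$

After this replacement no derivative of $\bar\psi$ remains. Varying with respect to $\bar\psi$ shows that the expression vanishes identically. This gives $T_x=0$ and

$$
(\nabla_tT+\mu T)(u,v,z)=i[Y,L(u,v)]z,\qquad \mu=\frac{\dot s}{ns}+\frac{2(n+1)}{n}G, \tag{18}
$$

where the covariant time derivative is

$$
(\nabla_tT)(u,v,z)=T_t(u,v,z)+iVT(u,v,z)-iT(Vu,v,z)+iT(u,Vv,z)-iT(u,v,Vz).
$$

The left side of (18) has the same symmetries as $T$. Taking adjoints gives $[Y^\dagger,L]=[Y,L]$, so $Y$ may be replaced on the right by its Hermitian part. Symmetry in $u$ and $z$ shows that this Hermitian part satisfies the hypothesis of Lemma (ii). Therefore

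$$
[Y,L(u,v)]=0,\qquad \nabla_tT+\mu T=0. \tag{19}
$$

By irreducibility $Y$ is scalar, and by (16) so is $V'$. A gauge transformation $\Theta(t)$ then makes $V$ scalar, and (19) becomes $T_t+\mu T=0$. Since $T_x=0$, the function $\mu$ does not depend on $x$. Thus $G=G(t)$ and

$$
T=g(t)T_0,\qquad g=|s|^{-1/n}\exp\left(-\frac{2(n+1)}n\int G\,dt\right). \tag{20}
$$

At an endpoint of $J_0$ inside $J$, $s$ would tend to zero and $T$ would diverge. As $T$ is smooth, $J_0=J$.

### D. The trap

Remove $G$ and apply the lens transformation with the function $\ell$ of condition (d). Then $T=T_0$, $G=0$ and $V$ is scalar. It remains to show that this new $V$ is affine in $x$.

The preceding results apply to the transformed law. By (19), $s$ is constant, and we normalize it to 1. Equations (14) and (15) give

$$
b=b(t),\qquad s_{n-2}=\tfrac n2W-\tfrac12\dot b\,x+c(t),
$$

with $b$ and $c$ scalar. By Lemma (i), $\mathrm{tr}\,w=2\kappa|\psi|^2$ with $\kappa\ne0$. The momentum density $\mathcal P=\mathrm{Im}\langle\psi,\psi_x\rangle$ satisfies

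$$
D_t|\psi|^2=-2\mathcal P',\qquad D_t\mathcal P\equiv-V'|\psi|^2 .
$$

Take the trace of (13) at $l=n-2$ and integrate in $x$. The quadratic part of $\mathrm{tr}\,s_{n-3}$ is

$$
n\kappa\mathcal P+(n-1)\kappa b|\psi|^2+\mathrm{const}\cdot(|\psi|^2)'.
$$

Now take the quadratic part of the trace of (13) at $l=n-3$. By (10), the terms containing $R$ do not contribute. The term $Z_1$ enters only for $n=3$. Its contribution is proportional to $\langle\psi,S_0\psi\rangle-\langle S_0\psi,\psi\rangle$, which is a total derivative because $S_0=S_0^\dagger$. What remains is

$$
D_t\,\mathrm{tr}\,s_{n-3}-(n-2)\,\mathrm{tr}(s_{n-2}W')\equiv0 .
$$

Since $\mathrm{tr}(s_{n-2}W')\equiv\kappa\dot b|\psi|^2$, this reduces to

$$
\kappa\,(\dot b-nV')\,|\psi|^2\equiv0 .
$$

Hence $V'=\dot b/n$ is independent of $x$. Undoing the lens transformation gives (c) and (d), and Theorem 1 is proved. ∎

## V. Dynamics of vector Bose-Einstein condensates

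### A. Two components with linear and nonlinear coupling

Let $N=2$, and let $T$ be irreducible and satisfy (3). The matrices $L(z,z)$ cannot all commute, since they would then share an eigenvector. Together with the global phase, they therefore generate the whole group $U(2)$. As $U_4$ is invariant under this group, it is a multiple of $|\psi|^4$.

Thus *the Manakov interaction is the only irreducible integrable interaction of two components*, even if pair tunnelling, density dependent Rabi coupling and three body forces are allowed. This answers the question of [1] on nonlinear coupling for contact interactions. Reducible interactions are treated in Sec. VI.

Consider in particular the model

$$
i\psi_{jt}=-\frac{\psi_{jxx}}{2m_j}+(V_j+iG_j)\psi_j+\nu\psi_{3-j}+\left(g_{j1}|\psi_1|^2+g_{j2}|\psi_2|^2\right)\psi_j, \tag{21}
$$

with real coefficients, and with $g_{12}=g_{21}$ nonzero on a dense set. The interaction is irreducible wherever $g_{12}\ne0$, because $2L(e_1,e_2)=g_{12}\,e_1e_2^\dagger$. By Theorem 1, (21) is integrable if and only if

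- $m_1=m_2$;
- $g_{11}=g_{12}=g_{22}$ is a nowhere vanishing function of $t$ alone;
- $G_1=G_2$, $V_1-V_2$ and $\nu$ depend on $t$ alone;
- $V_1$ is quadratic in $x$ and obeys (4), in units where $2m_1=1$.

None of the additional candidates left open by [10] has a higher conservation law. Nor does the model of [1] with a spatially varying Rabi coupling $\nu(x)$, although it may retain special exact solutions, for instance with $\psi_1=\pm\psi_2$.

With spin-orbit coupling and Manakov interaction, the conditions on $A$ and $V$ take the gauge invariant form

$$
V_x+A_t-i[A,V]=2\Lambda(t)x+f_1(t),
$$

where the right side is scalar. This contains the integrable model of Kartashov *et al.* [13]. It also proves the loss of integrability that they report for a Zeeman field, whenever that field does not commute with $A(x)$.

### B. Three distinct scattering lengths

Take equal masses and, as in [1], freeze the transverse motion in the ground state. Let $\varrho_j(y,z)>0$ be the normalized transverse density of component $j$. Up to a common factor,

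$$
g_{jk}=a_{jk}I_{jk},\qquad I_{jk}=\int\varrho_j\varrho_k\,dy\,dz .
$$

With a common transverse trap, Sec. V A excludes three distinct scattering lengths when $a_{12}\neq0$. State dependent traps, however, can tune the overlaps, as has been done for spin squeezing [14].

*If the $a_{jk}$ are nonzero and not all equal, transverse traps giving $g_{11}=g_{12}=g_{22}$ exist if and only if the $a_{jk}$ share a sign and $a_{12}^2>a_{11}a_{22}$.*

Necessity follows from $I_{jk}>0$ and the Cauchy-Schwarz inequality $I_{12}^2\le I_{11}I_{22}$. Equality there would force $\varrho_1=\varrho_2$, and hence equal scattering lengths.

For sufficiency, order the components so that $\eta=a_{11}/a_{22}\le1$. We need

$$
I_{22}=\eta I_{11},\qquad I_{12}/\sqrt{I_{11}I_{22}}=\sqrt{a_{11}a_{22}}/|a_{12}|<1 .
$$

Let $\varrho_1$ be Gaussian, and let $\varrho_2=\alpha\varrho_1+(1-\alpha)h$, where $h$ is a wide normalized Gaussian. By continuity, some $\alpha\in(0,1]$ gives $I_{22}=\eta I_{11}$. As the width of $h$ grows, $\alpha\to\sqrt\eta$ and $I_{12}/\sqrt{I_{11}I_{22}}\to1$.

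Displacing $\varrho_2$ leaves $I_{22}$ fixed and takes $I_{12}$ continuously to zero, so the required ratio is attained. Finally, the positive function $\sqrt{\varrho_2}$ is the ground state of the confining potential $\nabla^2\sqrt{\varrho_2}/(2m\sqrt{\varrho_2})$.

Harmonic traps suffice when $|a_{12}|\ge|a_{11}+a_{22}|/2$. For oscillator lengths $l_1,l_2$ and a distance $d$ between the axes, the Gaussian overlaps give the conditions

$$
\frac{\omega_{2\perp}}{\omega_{1\perp}}=\frac{l_1^2}{l_2^2}=\frac{a_{11}}{a_{22}},\qquad
\exp\frac{d^2}{l_1^2+l_2^2}=\frac{2a_{12}}{a_{11}+a_{22}} .
$$

For example, the rubidium ratios $1.03:1:0.97$ discussed in [10] are not integrable in a common trap. They become integrable in coaxial traps with $\omega_{2\perp}/\omega_{1\perp}=1.03/0.97$.

### C. Feshbach resonance management and the peak density

Take an integrable attractive Manakov condensate with $U=-a(t)|\psi|^4$ and $G=0$. By Sec. III A, $|\psi|^2=a(t)|\chi|^2$ at corresponding points, where $\chi$ solves the autonomous equation. That equation conserves $M=\int|\chi|^2$ and $\mathcal E=\int(|\chi_x|^2-|\chi|^4)$.

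The elementary bounds $\sup|\chi|^4\le M\int|\chi_x|^2$ and $\int|\chi|^4\le M\sup|\chi|^2$ give

$$
-\frac{\mathcal E}{M}\le\frac{\sup_x|\psi|^2}{a(t)}\le\frac{M^2+\sqrt{M^4+4M\mathcal E}}{2}.
$$

These bounds do not involve $N$. For $\mathcal E<0$, the peak density follows $a(t)$ up to fixed factors, in scalar and vector condensates alike. The longer lifetime attributed to vector condensates in [1] therefore cannot come from a slower growth of the peak density.

## VI. Weakly coupled condensates

Groups of components may have no collisions with each other and still be coupled linearly, as in tunnel coupled tubes. Then $T$ is reducible.

**Theorem 2.** *Let $U=U_4$, with $T$ nondegenerate on a dense set. Let $G$ be scalar, and let $A$ and $V$ commute with $K$. If (1) is integrable, then on some time interval a unitary gauge transformation splits off an uncoupled subsystem with irreducible interaction satisfying (a)–(d).*

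*Proof.* Remove $A$ by a gauge transformation commuting with $K$. By (9), $s=s_n$ depends only on $t$, and $b=s_{n-1}$ commutes with $K$.

Choose a time interval and a mass $m$ such that, in the corresponding eigenspace of $K$, $s$ has a nonzero eigenvalue $\sigma(t)$ with a smooth projector $\Pi(t)$. Let $\Pi^\perp$ be the complementary projector in that eigenspace. By Sec. IV A, $w$ commutes with $s$ and with $\Pi$.

Compress (7) to this eigenspace of $K$. The coefficients of $p^n$ and $p^{n-1}$ give, as in Sec. IV B,

$$
\dot s+i[V,s]+2Gs+b'/m=0,\qquad[w,b]=0 .
$$

For $\psi$ in the range of $\Pi$ we have $w=\Pi w\Pi$, so $w\,\Pi b\Pi^\perp=0$. Nondegeneracy gives $\Pi b\Pi^\perp=0$. Differentiating in $x$, we get $\Pi(\dot s+i[V,s])\Pi^\perp=0$.

Apply $\partial_t+i[V,\cdot\,]$ to $\Pi s=\sigma\Pi$, and use that $s-\sigma$ is invertible on the range of $\Pi^\perp$. This gives $(\dot\Pi+i[V,\Pi])\Pi^\perp=0$. Taking the adjoint and using $\Pi^2=\Pi$, we obtain

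$$
\dot\Pi+i[V,\Pi]=0\quad\text{for all }x. \tag{22}
$$

After the gauge transformation with $\dot\Theta=-iV(0,t)\Theta$, the projector $\Pi$ is constant and commutes with $V$. Its range therefore decouples. Restricting $\rho$ to this range gives a law of order $n$ for a system with scalar $K$ and scalar $s_n$.

For this subsystem, $b'$ is scalar by (14), and $[w,b]=0$. The derivation of (17)–(19) used only these two facts and nondegeneracy. Thus (3) holds, $T_x=0$ and $\nabla_tT=-\mu T$.

The blocks of $T$ are unique, so their projectors are independent of $x$ and obey (22). They decouple in the same way. Restricting $\rho$ to one block and applying Theorem 1 completes the proof. ∎

As an example, take (21) with $m_1=m_2$, $G_1=G_2$, $g_{12}=0$ and $g_{11}g_{22}\neq0$. The blocks are the two components, and (22) requires $\nu=0$. A tunnel coupling that does not vanish identically on any time interval thus excludes every higher conservation law.

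## VII. Future Directions

For irreducible contact interactions, Theorem 1 lists every integrable GP equation of the form (1). Two extensions remain open.

First, our negative results concern local conservation laws. They do not exclude nonlocal invariants or isolated exact solutions, and they give no bound on the radiation emitted when solitons collide.

Second, equation (1) contains no derivative nonlinearities. Section IV B shows that the derivative term in the cubic-quintic model of [1] is indispensable. A classification that admits such terms would determine which three body interactions can be made integrable by density dependent gauge fields.
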